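\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[margin=3.2cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Neh}{\mathcal N}
\newcommand{\g}{\mathfrak g}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\dist}{\operatorname{dist}}

\title[Beyond the Bahri--Lions exponent]{Forced superlinear problems with invariant data beyond the Bahri--Lions exponent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Dirichlet problem for $-\Delta u=|u|^{r-2}u+h(x)$, together with its quasi-linear and nonlocal versions, when the data are invariant under a compact group of isometries, possibly with fixed points. We determine the growth exponent of the cohomological index of the sublevel sets of the unforced problem, and deduce the existence of infinitely many solutions. This proves the Bahri--Lions conjecture, in the whole subcritical range, for a class of non-radial symmetries. It also gives multiplicity at and beyond the Bahri--Lions exponent for every group of positive dimension.
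\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{General overview}
Consider the problem
\begin{equation}\label{semi}
\begin{cases}
-\Delta u=|u|^{r-2}u+h(x) & \text{in $\Omega$}\\
u=0 & \text{on $\partial\Omega$,}
\end{cases}
\end{equation}
where $\Omega\subset\R^N$ is open and bounded, $N\ge3$, $h\in L^2(\Omega)$, and $2<r<2^*=2N/(N-2)$. For $h=0$ the energy is even and there are infinitely many solutions. Whether this remains true for every $h$ has been asked since the works of {\sc Bahri \& Berestycki} \cite{BB}, {\sc Struwe} \cite{S1} and {\sc Rabinowitz} \cite{R}, which give a positive answer for $r$ close to $2$. {\sc Bahri} \cite{B} treated all $r<2^*$ for generic $h$. By Morse index estimates, {\sc Bahri \& Lions} \cite{BL} and {\sc Tanaka} \cite{T} reached, for all $h$, the range
\begin{equation}\label{BLrange}
2<r<r_{BL}:=\frac{2N-2}{N-2}.
\end{equation}
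The assertion that $r_{BL}$ can be replaced by $2^*$ is known as the {\em Bahri--Lions conjecture}. Note that \eqref{BLrange} misses the cubic equation in dimension three.

Beyond \eqref{BLrange}, results are available in special geometries. Radial data were studied by {\sc Struwe} \cite{S2} and by {\sc Candela, Palmieri \& Salvatore} \cite{CPS}, while {\sc Molle \& Passaseo} \cite{MP} proposed an approach through prescribed nodal structures in a cube. To our recollection, data invariant under more general groups were also considered by {\sc Clapp \& Hern\'andez-Mart\'{\i}nez}, by means of the asymptotics of invariant eigenvalues; we could not consult that work. For invariant solutions of unforced problems, see {\sc Kajikiya} \cite{K}.

We deal with data $(\Omega,h)$ invariant under an arbitrary closed subgroup $G$ of $O(N)$. The method of \cite{BB,S1,R,BL} depends on the growth rate of the minimax levels of the even problem. We compute this rate among invariant functions. It is not determined by the number of variables on which such functions depend, because minimax families may concentrate on the singular orbits. As a consequence, \eqref{semi} has infinitely many solutions in each of the following cases:
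\begin{itemize}
\item[$(a)$] $G=O(N_1)\times\dots\times O(N_j)$ with all $N_l\ge2$, or $G=S^1$ acting by scalar multiplication on $\mathbb C^2$, and $r$ is {\em any} subcritical exponent;
\item[$(b)$] $G$ is {\em any} group of positive dimension, and $(N-2)r(r-2)<4(r-1)$;
\item[$(c)$] $G=O(N-1)$, and $(N-1)(r-1)(r-2)<r^2$.
\end{itemize}
In $(b)$ and $(c)$ the exponent $r_{BL}$ is an interior point of the admissible range. For instance, on any solid of revolution in $\R^3$ with axially symmetric $h$, the bound $r<4$ becomes $r<3+\sqrt5$, which includes the cubic equation.

We do not prove the conjecture for data without symmetry, and in cases $(b)$, $(c)$ an interval of exponents below $2^*$ is left open.

\subsection{Plan of the paper}
Our arguments use neither linearization nor a Hilbert structure, so we carry them out for the local and the fractional $p$-Laplacian at once.
\begin{itemize}
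\item Section \ref{sec2} fixes the functional setting, lists the properties of the cohomological index, and attaches two integers $n(x)$, $d(x)$ to each orbit.
\item Section \ref{sec3} contains an integral estimate for the volumes of the neighborhoods of orbits (Theorem \ref{3main}).
\item Section \ref{sec4} gives the growth exponent of the index of the sublevel sets of the even problem (Theorem \ref{4main}).
\item Section \ref{sec5} is devoted to the general multiplicity result (Theorem \ref{5main}).
\item Section \ref{sec6} returns to problem \eqref{semi} and proves $(a)$--$(c)$ (Theorems \ref{6full}, \ref{6any} and \ref{6axial}).
\end{itemize}

\section{Preliminaries}\label{sec2}

The letters $c$, $C$ stand for positive constants, which may vary from line to line. We write $B_\rho(x)$ for open balls, $(u)_{x,\rho}$ for the mean value of $u$ on $B_\rho(x)$, $\|\cdot\|_\nu$ for the $L^\nu$-norm, and $\Phi^b=\{\Phi\le b\}$.

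\subsection{Variational setting}
Let $N\ge2$, $0<s\le1$, $1<p<r<\infty$. Let $G$ be a closed subgroup of $O(N)$ and $\Omega\subset\R^N$ a non-empty, bounded, $G$-invariant open set. No regularity of $\partial\Omega$ is needed. We set
\[
\|u\|^p=\int_{\R^N}|\nabla u|^p\dd x\quad(s=1),\qquad
\|u\|^p=\int_{\R^{2N}}\frac{|u(x)-u(y)|^p}{|x-y|^{N+sp}}\dd x\dd y\quad(s<1),
\]
and let $X$ be the completion of $C_c^\infty(\Omega)$ in this norm, all functions being extended by zero to $\R^N$. The space $X$ is uniformly convex and compactly embedded in $L^p(\Omega)$. The $G$-invariant functions form a closed, infinite-dimensional subspace $X_G$. By averaging over $G$, the invariant elements of $C_c^\infty(\Omega)$ are dense in $X_G$.

The operator $(-\Delta)^s_p$ is realized as the derivative $A:X\to X^*$ of the $C^1$-functional $\|u\|^p/p$. It has the following property (see \cite[Proposition 1.3]{PAO} and, for $s<1$, \cite[Section 2.1]{ILPS}):
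\begin{itemize}
\item[$({\bf S})$] weak convergence $u_k\rightharpoonup u$ and $\langle A(u_k),u_k-u\rangle\to0$ together imply $u_k\to u$.
\end{itemize}
Two scaling exponents will be used throughout:
\begin{equation}\label{defm}
\alpha=\frac{sp}{r-p},\qquad m=\alpha r=\frac{spr}{r-p}.
\end{equation}
The exponent $r$ is subcritical for the Sobolev embedding of $X$ exactly when $m>N$.

We shall also need a standard deformation result (see \cite[Chapter I, Section 3]{C}).

\begin{prop}\label{deform}
Let $\Phi$ be a $C^1$-functional on a Banach space, satisfying the Palais--Smale condition and having no critical value in $[b,b']$. Then there is a continuous map $\eta:\Phi^{b'}\to\Phi^b$ which is the identity on $\Phi^b$.
\end{prop}

\subsection{The cohomological index}
To each metrizable space $M$ with a free involution $y\mapsto-y$, {\sc Fadell \& Rabinowitz} \cite{FR} associate an index $i(M)\in\{0,1,\dots,\infty\}$. The suspension $\Sigma M$ is obtained from $M\times[-1,1]$ by collapsing each end to a point, and carries the involution $(y,\sigma)\mapsto(-y,-\sigma)$. The next statement can be found in \cite{FR} and \cite[Proposition 2.12]{PAO}.

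\begin{prop}\label{index}
The index has the following properties:
\begin{itemize}
\item[$(i)$] if there is an odd continuous map $M\to M'$, then $i(M)\le i(M')$;
\item[$(ii)$] $i(S^{k-1})=i(\R^k\setminus\{0\})=k$;
\item[$(iii)$] if $M$ is compact and non-empty, then $i(\Sigma M)=i(M)+1$;
\item[$(iv)$] (piercing) if $M$ is compact and $\chi:M\times[t_0,t_1]\to\R$ is continuous, even in the first variable, positive for $t=t_0$ and negative for $t=t_1$, then $i(\chi^{-1}(0))\ge i(M)$, the involution being $(y,t)\mapsto(-y,t)$.
\end{itemize}
\end{prop}

\subsection{Orbits and tubes}
Here and in Section \ref{sec3}, $V$ is any Euclidean space of positive dimension and $G$ is any closed subgroup of $O(V)$. Its Lie algebra $\g$ consists of skew-symmetric operators. For $x\in V$ we put
\[
\g_x=\{\xi\in\g:\ \xi x=0\},\qquad W_x=(\g x)^\perp,\qquad
F_x=\{y\in W_x:\ \xi y=0\ \text{for all }\xi\in\g_x\},
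\]
and
\[
n(x)=\dim W_x,\qquad d(x)=\dim F_x .
\]
Thus $n(x)$ is the codimension of the orbit $Gx$, and $d(x)\le n(x)$ counts the normal directions along which the isotropy algebra does not change. The {\em tube} of radius $\rho$ about $Gx$ and its Lebesgue measure are denoted by
\[
T(x,\rho)=\{y\in V:\ \dist(y,Gx)<\rho\},\qquad v(x,\rho)=|T(x,\rho)|.
\]
The function $v(\cdot,\rho)$ is invariant and lower semicontinuous. A subscript will indicate the group when it is not $G$.

\begin{lem}\label{tube}
Let $V=\R^N$. For all $z\in V$, $\rho>0$ and all invariant $u\in L^r(\R^N)$,
\[
v(z,2\rho)\le 8^Nv(z,\rho/2),\qquad
|(u)_{z,\rho}|^r\,v(z,2\rho)\le4^N\int_{T(z,\rho)}|u|^r\dd x.
\]
\end{lem}
\begin{proof}
Take a maximal subset of $Gz$ whose points have mutual distances at least $2\rho$, and let $\nu$ be its cardinality. The balls of radius $4\rho$ about these points cover $T(z,2\rho)$, so $v(z,2\rho)\le4^N\nu|B_\rho|$. The balls of radius $\rho$ are disjoint, and $u$ has the same mean value on each of them. Hence $v(z,\rho/2)\ge2^{-N}\nu|B_\rho|$ and, by Jensen's inequality, $\int_{T(z,\rho)}|u|^r\dd x\ge\nu|B_\rho|\,|(u)_{z,\rho}|^r$.
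\end{proof}

The next lemma is a form of the classical slice theorem.

\begin{lem}\label{slice}
Let $x_0\in V$, $W=W_{x_0}$, and let $H\subset O(W)$ consist of the restrictions to $W$ of the elements of $G$ fixing $x_0$. For every small $\delta>0$ there are a neighborhood $U$ of $x_0$ and $c,C>0$ such that:
\begin{itemize}
\item[$(i)$] $n(x_0+y)=n_H(y)$ and $d(x_0+y)=d_H(y)$ for $y\in W$, $|y|<2\delta$;
\item[$(ii)$] $v(x_0+y,\rho)\ge c\,v_H(y,\rho)$ for $y\in W$, $|y|<\delta$, $0<\rho\le1$;
\item[$(iii)$] $\int_U\psi\dd x\le C\int_{\{y\in W:\,|y|<\delta\}}\psi(x_0+y)\dd y$ for every invariant Borel function $\psi\ge0$;
\item[$(iv)$] $v(x,\rho)\ge c\rho^{n(x_0)}$ for $x\in U$, $0<\rho\le1$.
\end{itemize}
\end{lem}
\begin{proof}
Write $\g=\mathfrak m\oplus\mathfrak h$ with $\mathfrak h=\g_{x_0}$, and define
\begin{equation}\label{Theta}
\Theta:\mathfrak m\times W\to V,\qquad\Theta(\xi,y)=e^\xi(x_0+y).
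\end{equation}
Its differential at the origin, $(\xi,y)\mapsto\xi x_0+y$, is invertible. So, for small $\delta$, the map $\Theta$ is a diffeomorphism of $\{|\xi|<2\delta,\ |y|<2\delta\}$ onto its image, with Jacobian between two positive constants. Let $U=\Theta(\{|\xi|<\delta,\ |y|<\delta\})$. A change of variables gives $(iii)$.

Let $|y|<\delta$ and $\rho<\delta$. The set $T_H(y,\rho)$ lies in the ball of radius $2\delta$ of $W$, and $\Theta$ maps $\{|\xi|<\delta\}\times T_H(y,\rho)$ into $T(x_0+y,\rho)$. This proves $(ii)$ for $\rho<\delta$. For $\delta\le\rho\le1$ both volumes lie between positive constants. Since $v_H(y,\rho)\ge c\rho^{\dim W}$, we also obtain $(iv)$.

Finally, let $x=x_0+y$ with $|y|<2\delta$. The differential of $\Theta$ at $(0,y)$ is invertible, so $\xi\mapsto\xi x$ is injective on $\mathfrak m$ and $V=\mathfrak mx\oplus W$. For $\zeta\in\mathfrak h$ we have $\zeta x=\zeta y\in W$. Therefore
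\[
\g_x=\{\zeta\in\mathfrak h:\ \zeta y=0\},\qquad\g x=\mathfrak mx\oplus\mathfrak hy.
\]
The inclusion $W\subset V$ thus induces an isomorphism $W/\mathfrak hy\to V/\g x$ commuting with $\g_x$. As $\g_x$-modules, these quotients are isomorphic to the normal spaces of $Hy$ in $W$ and of $Gx$ in $V$, respectively. This yields $(i)$.
\end{proof}

\section{An integral bound on the tubes}\label{sec3}

A function concentrated on a tube of small volume has comparatively low energy. The following estimate limits the number of such tubes.

\begin{thm}\label{3main}
Let $\mathcal O\subset V$ be open, $\beta>0$, and $B>d(x)+\beta n(x)$ for all $x\in\mathcal O$. For every compact set $K\subset\mathcal O$ there is $C>0$ such that
\begin{equation}\label{intbound}
\int_Kv(x,\rho)^{-1-\beta}\dd x\le C\rho^{-B}\qquad\text{for all }0<\rho\le1.
\end{equation}
\end{thm}
\begin{proof}
We use induction on $\dim V$, assuming the statement for all groups acting on spaces of smaller positive dimension. Replacing $G$ by its identity component does not increase $v$ and does not change $n$, $d$. So we take $G$ connected. By compactness, it is enough to bound the integral over some neighborhood of a given $x_0\in\mathcal O$.

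\smallskip\noindent
{\em Case 1: $\g x_0\ne\{0\}$.} Then $1\le\dim W_{x_0}<\dim V$ (in particular, this case does not occur if $\dim V=1$). Apply Lemma \ref{slice} with $B_{2\delta}(x_0)\subset\mathcal O$. By $(i)$ we have $B>d_H(y)+\beta n_H(y)$ for $|y|<2\delta$. By $(iii)$, $(ii)$ and the inductive assumption,
\[
\int_Uv(x,\rho)^{-1-\beta}\dd x\le C\int_{\{|y|\le\delta\}}v_H(y,\rho)^{-1-\beta}\dd y\le C\rho^{-B}.
\]

\smallskip\noindent
{\em Case 2: $\g x_0=\{0\}$.} Now $x_0$ belongs to the space $F$ of vectors fixed by $G$. Set $L=F^\perp$, $d_0=\dim F$, $\ell=\dim L$, and $B'=B-(1+\beta)d_0$. Since $d(x_0)=d_0$ and $n(x_0)=d_0+\ell$, we have
\begin{equation}\label{Bprime}
B'>\beta\ell .
\end{equation}
If $\ell=0$, then $v(x,\rho)=c\rho^{d_0}$ and the bound follows. Let $\ell>0$, and let $\Gamma\subset O(L)$ be the restriction of $G$. For $w\in L\setminus\{0\}$ and $t>0$,
\[
d(x_0+tw)=d_0+d_\Gamma(w),\qquad n(x_0+tw)=d_0+n_\Gamma(w).
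\]
Taking $t$ so small that $x_0+tw\in\mathcal O$, we find $B'>d_\Gamma(w)+\beta n_\Gamma(w)$. Moreover $\g w\ne\{0\}$ and $\dim L\le\dim V$. Hence Case 1 applies to $\Gamma$ at every point of $L\setminus\{0\}$, and gives
\[
\int_{\{1/2\le|w|\le1\}}v_\Gamma(w,\rho)^{-1-\beta}\dd w\le C\rho^{-B'}\qquad(0<\rho\le1).
\]
From $v_\Gamma(tw,t\rho)=t^\ell v_\Gamma(w,\rho)$ we deduce, for $\rho\le t\le1$,
\[
\int_{\{t/2\le|w|\le t\}}v_\Gamma(w,\rho)^{-1-\beta}\dd w\le Ct^{B'-\beta\ell}\rho^{-B'}.
\]
By \eqref{Bprime}, these bounds can be summed over $t=1,\frac12,\frac14,\dots$ The remaining region lies in $\{|w|\le\rho\}$ and contributes at most $C\rho^{-\beta\ell}\le C\rho^{-B'}$, because $v_\Gamma(w,\rho)\ge c\rho^\ell$. Thus
\[
\int_{\{|w|\le1\}}v_\Gamma(w,\rho)^{-1-\beta}\dd w\le C\rho^{-B'}.
\]
For $y\in F$ and $w\in L$ we have $v(y+w,\rho)\ge c\rho^{d_0}v_\Gamma(w,\rho/2)$. So the integral of $v^{-1-\beta}$ over $\{|y-x_0|<1,\ |w|<1\}$ is at most $C\rho^{-(1+\beta)d_0-B'}=C\rho^{-B}$.
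\end{proof}

\section{Growth of the index}\label{sec4}

We go back to $V=\R^N$ and assume:
\begin{itemize}
\item[${\bf H}_4$] $\mathcal O$ is an open set containing $\overline\Omega$, and $n(x)<m$ for all $x\in\mathcal O$.
\end{itemize}
If $r$ is subcritical, ${\bf H}_4$ holds with $\mathcal O=\R^N$. If $\overline\Omega$ contains no finite orbit, some supercritical exponents are allowed as well. For a non-empty set $D\subset\mathcal O$ we define
\begin{equation}\label{theta}
\theta(D)=\max_{x\in D}\frac{d(x)}{m-n(x)+d(x)}<1.
\end{equation}
The Nehari set of the even problem and its sublevels are
\[
\Neh=\{u\in X_G\setminus\{0\}:\ \|u\|^p=\|u\|_r^r\},\qquad\Neh^E=\{u\in\Neh:\ \|u\|^p\le E\}.
\]

\begin{thm}\label{4main}
Assume ${\bf H}_4$ and let $\tau>\theta(\mathcal O)$. There are $c,C>0$ such that, for all large $E$,
\[
cE^{\theta(\Omega)}\le i(\Neh^E)\le CE^\tau .
\]
\end{thm}

If $0\in\Omega$, then $\theta(\Omega)=\theta(\R^N)$, since $n$ and $d$ are constant along open rays from the origin. In that case, and whenever $\theta(\Omega)=\theta(\mathcal O)$, the ratio $\log i(\Neh^E)/\log E$ tends to $\theta(\Omega)$.

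For the proof we sample invariant functions at all scales. For $j\ge0$ let $\rho_j=2^{-j}$, and let $Z_j$ be a maximal subset of $\overline\Omega$ whose points have orbits at mutual distance at least $\rho_j$. The set $Z_j$ is finite, and the tubes $T(z,\rho_j/2)$, $z\in Z_j$, are disjoint. The tubes $T(z,\rho_j)$ cover $\overline\Omega$. No point lies in more than $3^N$ of them, since a ball of radius $\rho_j$ contains at most $3^N$ points at mutual distance at least $\rho_j$. We set
\[
a_{j,z}(u)=\rho_j^\alpha\,(u)_{z,\rho_j},\qquad M(u)=\sup\{|a_{j,z}(u)|:\ j\ge0,\ z\in Z_j\}.
\]
The first lemma is an invariant version of the refined Sobolev inequalities (see {\sc Ledoux} \cite{Le}). We prove it by the pointwise method of {\sc Hedberg} \cite{H}.

\begin{lem}\label{refined}
There is $C>0$ such that $\|u\|_r^r\le CM(u)^{r-p}\|u\|^p$ for all $u\in X_G$.
\end{lem}
\begin{proof}
Define
\[
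Du(x)=\sup_{j\ge0}\ \rho_j^{-N-s}\int_{B_{2\rho_j}(x)}|u(x)-u(y)|\dd y.
\]
If $s<1$, H\"older's inequality gives $Du(x)^p\le C\int_{\R^N}|u(x)-u(y)|^p|x-y|^{-N-sp}\dd y$. If $s=1$, integration along segments bounds $Du$ a.e.\ by a multiple of the Hardy--Littlewood maximal function of $|\nabla u|$. In both cases $\|Du\|_p\le C\|u\|$.

We may suppose $M(u)<\infty$. Fix $M>M(u)$. Given $x\in\Omega$ and $j\ge0$, there are $z\in Z_j$ and $\gamma\in G$ with $|x-\gamma z|<\rho_j$. Since $(u)_{\gamma z,\rho_j}=(u)_{z,\rho_j}$ and $B_{\rho_j}(\gamma z)\subset B_{2\rho_j}(x)$,
\begin{equation}\label{hedberg}
|u(x)|\le M\rho_j^{-\alpha}+C\rho_j^sDu(x).
\end{equation}
If $|u(x)|\ge2M$, let $j$ be the largest integer with $M\rho_j^{-\alpha}\le|u(x)|/2$. Then $\rho_j^\alpha\le2^{\alpha+1}M/|u(x)|$. Using \eqref{hedberg} and $sp=\alpha(r-p)$, we get
\[
|u(x)|^p\le C\rho_j^{sp}Du(x)^p\le C\Big(\frac M{|u(x)|}\Big)^{r-p}Du(x)^p.
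\]
If $|u(x)|<2M$, then $|u(x)|^r\le(2M)^{r-p}|u(x)|^p$. So $|u|^r\le CM^{r-p}\big((Du)^p+|u|^p\big)$ a.e.\ in $\Omega$. It remains to integrate and let $M\to M(u)$.
\end{proof}

For $s=1$, the next lemma goes back to {\sc Hebey \& Vaugon} \cite{HV}.

\begin{lem}\label{embed}
Under ${\bf H}_4$, the space $X_G$ is compactly embedded in $L^r(\Omega)$.
\end{lem}
\begin{proof}
By Lemma \ref{slice}$(iv)$, ${\bf H}_4$ and compactness, $v(z,\rho)\ge c\rho^m$ for $z\in\overline\Omega$ and $\rho\le1$. Lemma \ref{tube} then gives $M(u)\le C\|u\|_r$ for invariant $u\in C_c^\infty(\Omega)$. By Lemma \ref{refined} we obtain $\|u\|_r\le C\|u\|$, and this extends to $X_G$ by density. Since $n$ takes finitely many values, ${\bf H}_4$ also holds for some exponent larger than $r$. Compactness follows by interpolation with $L^p(\Omega)$.
\end{proof}

By Lemma \ref{refined}, there is $\varepsilon_0>0$ such that $M(u)>\varepsilon_0$ for all $u\in\Neh$. We call the pair $(j,z)$ {\em active} for $u$ if $|a_{j,z}(u)|>\varepsilon_0$. Each $u\in\Neh$ has at least one active pair, and we now show that it has few.

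\begin{lem}\label{count}
Assume ${\bf H}_4$ and let $\theta(\mathcal O)<\tau<1$. There are $\omega,C>0$ such that, for all $E>0$, $u\in\Neh^E$ and $j\ge0$,
\[
\#\{z\in Z_j:\ (j,z)\text{ is active for }u\}\le CE^\tau\rho_j^\omega .
\]
\end{lem}
\begin{proof}
Put $\beta=\tau/(1-\tau)$. The inequality $\tau>\theta(\mathcal O)$ means that $\beta m>d+\beta n$ on $\mathcal O$. So we can fix $B$ with
\[
\max_{\mathcal O}(d+\beta n)<B<\beta m .
\]
Write $\rho=\rho_j$ and $v_z=v(z,2\rho)$. For $x\in T(z,\rho/2)$ we have $v(x,\rho)\le v_z$. Hence, by Lemma \ref{tube},
\[
v_z^{-\beta}\le8^N\int_{T(z,\rho/2)}v(x,\rho)^{-1-\beta}\dd x.
\]
These tubes are disjoint and, for large $j$, lie in a fixed compact subset of $\mathcal O$. Theorem \ref{3main} yields
\begin{equation}\label{sum1}
\sum_{z\in Z_j}v_z^{-\beta}\le C\rho^{-B},
\end{equation}
where $C$ is enlarged so as to cover the finitely many remaining $j$.

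Let $Z'$ be the set of $z\in Z_j$ such that $(j,z)$ is active. For $z\in Z'$ we have $|(u)_{z,\rho}|^r>\varepsilon_0^r\rho^{-m}$. By Lemma \ref{tube} and the bounded overlap of the tubes,
\begin{equation}\label{sum2}
\sum_{z\in Z'}v_z\le C\rho^m\sum_{z\in Z'}\int_{T(z,\rho)}|u|^r\dd x\le C\rho^mE.
\end{equation}
Since $1=v_z^\tau(v_z^{-\beta})^{1-\tau}$, H\"older's inequality with \eqref{sum1} and \eqref{sum2} gives
\[
\#Z'\le C(\rho^mE)^\tau\rho^{-B(1-\tau)}=CE^\tau\rho^\omega,
\]
with $\omega=(1-\tau)(\beta m-B)>0$.
\end{proof}

To pass from Lemma \ref{count} to the index we discard the small coefficients in a continuous way. This device comes from the theory of nonlinear widths, see {\sc DeVore, Kyriazis, Leviatan \& Tikhomirov} \cite{DKLT}.

\begin{proof}[Proof of Theorem \ref{4main}]
{\em Upper bound.} We may take $\tau<1$ and $\Neh^E\ne\emptyset$. By Lemma \ref{count}, no pair with $CE^\tau\rho_j^\omega<1$ is active for any $u\in\Neh^E$. So only finitely many of the functionals $a_{j,z}$ are involved, and we label them $a_1,\dots,a_J$. Summing over $j$, we find an integer $k\le CE^\tau$ such that each $u\in\Neh^E$ has between $1$ and $k$ active pairs. Define
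\[
P(u)=\sum_{l=1}^J\operatorname{sgn}(a_l(u))\,\big(|a_l(u)|-\varepsilon_0\big)^+\,(1,l,l^2,\dots,l^{k-1})\in\R^k.
\]
The map $P$ is odd and continuous. Any $k$ or fewer of the vectors $(1,l,\dots,l^{k-1})$ are linearly independent, so $P$ does not vanish on $\Neh^E$. By Proposition \ref{index}$(i),(ii)$, we have $i(\Neh^E)\le k$.

\smallskip\noindent
{\em Lower bound.} Let $x_0\in\Omega$ attain $\theta(\Omega)$, and write $n=n(x_0)$, $d=d(x_0)$. We have $d\ge1$, because $x\in F_x$ for every $x$ and so $\theta(\Omega)>0$. Take $\delta$ as in Lemma \ref{slice}, with $B_{3\delta}(x_0)\subset\Omega$, and set
\[
Q=\{x_0+y:\ y\in F_{x_0},\ |y|<\delta\}.
\]
The identity component $G_0$ of the stabilizer of $x_0$ fixes every $z\in Q$. Hence $Gz$ is the image of the compact $(N-n)$-dimensional manifold $G/G_0$ under a map whose Lipschitz constant is bounded independently of $z$. Together with Lemma \ref{slice}$(ii)$, this gives, for small $\rho$,
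\begin{equation}\label{twosided}
c\rho^n\le v(z,\rho/2)\le v(z,3\rho)\le C\rho^n\qquad(z\in Q).
\end{equation}
Restricting the map \eqref{Theta} to $\mathfrak m\times F_{x_0}$, we see that $GQ$ contains a submanifold of dimension $N-n+d$. So the $\rho$-neighborhood of $GQ$ has measure at least $c\rho^{n-d}$. This neighborhood is covered by the tubes of radius $3\rho$ about a maximal family of orbits through $Q$ at mutual distance at least $2\rho$. By \eqref{twosided}, we can select $z_1,\dots,z_k\in Q$ with $c\rho^{-d}\le k\le C\rho^{-d}$ and with disjoint tubes $T(z_l,\rho)$.

Let $u_l=(1-\dist(\cdot,Gz_l)/\rho)^+\in X_G$ and $u=\sum_lt_lu_l\ne0$. By \eqref{twosided},
\[
\|u\|_r^r\ge c\rho^n\sum_l|t_l|^r,\qquad
\|u\|^p\le C\rho^{-sp}\big(\|u\|_p^p+\rho^p\|\nabla u\|_p^p\big)\le C\rho^{n-sp}\sum_l|t_l|^p,
\]
where for $s<1$ the double integral is split at $|x-y|=\rho$. By H\"older's inequality for sums, the positive multiple $\bar u$ of $u$ lying on $\Neh$ satisfies
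\[
\|\bar u\|^p=\Big(\frac{\|u\|}{\|u\|_r}\Big)^{\frac{pr}{r-p}}\le Ck\rho^{n-m}\le C_*\rho^{-(m-n+d)}.
\]
Given a large $E$, choose $\rho$ so that the right-hand side equals $E$. Then $(t_l)\mapsto\bar u$ is an odd continuous map $S^{k-1}\to\Neh^E$, and $i(\Neh^E)\ge k\ge cE^{\theta(\Omega)}$.
\end{proof}

\section{Multiplicity for the perturbed problem}\label{sec5}

We turn to the problem
\begin{equation}\label{prob}
\begin{cases}
(-\Delta)^s_p\,u=|u|^{r-2}u+f(x,u) & \text{in $\Omega$}\\
u=0 & \text{in $\R^N\setminus\Omega$,}
\end{cases}
\end{equation}
where the perturbation need not be odd or small:
\begin{itemize}
\item[${\bf H}_5$] $f$ is a Carath\'eodory function on $\Omega\times\R$ such that
\begin{itemize}
\item[$(i)$] $|f(x,t)|\le h_0(x)+C|t|^{q-1}$, with $h_0\in L^{r/(r-1)}(\Omega)$ and $1\le q<r$;
\item[$(ii)$] for each $\gamma\in G$, we have $f(\gamma x,\cdot)=f(x,\cdot)$ for a.e.\ $x\in\Omega$.
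\end{itemize}
\end{itemize}
By a {\em solution} we mean a function $u\in X\cap L^r(\Omega)$ with
\begin{equation}\label{weak}
\langle A(u),\varphi\rangle=\int_\Omega\big(|u|^{r-2}u+f(x,u)\big)\varphi\dd x\qquad\text{for all }\varphi\in X\cap L^r(\Omega).
\end{equation}
With $F(x,t)=\int_0^tf(x,t')\dd t'$, the energy is
\[
\Phi(u)=\frac{\|u\|^p}p-\frac{\|u\|_r^r}r-\int_\Omega F(x,u)\dd x\qquad(u\in X_G).
\]

\begin{thm}\label{5main}
Assume ${\bf H}_4$, ${\bf H}_5$, and
\begin{equation}\label{cond}
\theta(\mathcal O)+\frac qr<1 .
\end{equation}
Then problem \eqref{prob} has a sequence $(u_k)$ of $G$-invariant solutions with $\Phi(u_k)\to\infty$.
\end{thm}

Hypotheses ${\bf H}_4$ and ${\bf H}_5$ are in force for the rest of this section. By H\"older's inequality, there is $C_0>0$ such that
\begin{equation}\label{pert}
\Big|\int_\Omega F(x,u)\dd x\Big|+\Big|\int_\Omega f(x,u)u\dd x\Big|\le C_0(1+\|u\|_r^q)\qquad(u\in X_G).
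\end{equation}

\begin{lem}\label{ps}
The functional $\Phi$ is of class $C^1$ on $X_G$ and satisfies the Palais--Smale condition. Its critical points solve \eqref{prob}.
\end{lem}
\begin{proof}
Regularity follows from Lemma \ref{embed} and ${\bf H}_5(i)$. Let $\Phi(u_k)$ be bounded and $\Phi'(u_k)\to0$. By \eqref{pert},
\[
\Big(1-\frac pr\Big)\|u_k\|_r^r\le p\,\Phi(u_k)-\langle\Phi'(u_k),u_k\rangle+C(1+\|u_k\|_r^q),
\]
so $\|u_k\|_r^r\le C(1+\|u_k\|)$. The bound on $\Phi(u_k)$ then gives $\|u_k\|^p\le C(1+\|u_k\|)$, and $(u_k)$ is bounded. We conclude as in \cite[Proposition 2.1]{ILPS}: along a subsequence, $u_k\rightharpoonup u$ in $X_G$ and $u_k\to u$ in $L^r(\Omega)$, hence $\langle A(u_k),u_k-u\rangle\to0$ and $({\bf S})$ applies.

If $u$ is a critical point, the difference of the two sides of \eqref{weak} is a continuous linear functional of $\varphi\in X\cap L^r(\Omega)$. It is $G$-invariant, so it takes the same value at $\varphi$ and at the average of $\varphi$ over $G$. This average lies in $X_G$, where the functional vanishes.
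\end{proof}

The next lemma shows that, in the absence of high critical values, the index can be raised at a low cost. The idea of deforming half of a symmetric family and then reflecting it is that of \cite{BB,S1,R}. The piercing property brings the new family back to $\Neh$, so that no truncation of the functional is needed.

\begin{lem}\label{step}
Suppose that the critical values of $\Phi$ are bounded above. Then there are $E_0,C_2>0$ with the following property. If $E\ge E_0$ and $S\subset\Neh^E$ is non-empty, compact and symmetric, then there is a compact symmetric set $S'\subset\Neh^{E+C_2E^{q/r}}$ with $i(S')\ge i(S)+1$.
\end{lem}
\begin{proof}
Let $c_*=1/p-1/r$ and $E\ge1$. For $u\in\Neh^E$ and $t\ge0$, put $\lambda=\|u\|^p\le E$ and $\bar t=t(\lambda/E)^{1/r}$. Then $\|tu\|_r^r=E\bar t^{\,r}$ and $\|tu\|^p\le E\bar t^{\,p}$. By \eqref{pert},
\[
\Phi(tu)\le E\Big(\frac{\bar t^{\,p}}p-\frac{\bar t^{\,r}}r\Big)+C_0\big(1+E^{q/r}\bar t^{\,q}\big).
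\]
There is $\bar t_0$, independent of $E$, such that the right-hand side is at most $C_0$ for $\bar t\ge\bar t_0$. Moreover $\bar t^{\,p}/p-\bar t^{\,r}/r\le c_*$ for all $\bar t\ge0$. Hence, with $C_1$ independent of $E$,
\begin{equation}\label{rays}
\Phi(tu)\le b:=c_*E+C_1E^{q/r}\qquad\text{for all }u\in\Neh^E,\ t\ge0 .
\end{equation}
Choose $E_0\ge1$ so that, for $E\ge E_0$, the number $b$ exceeds $1$ and all critical values of $\Phi$.

Since $S$ is compact and $\dim X_G=\infty$, there is $e\in X_G\setminus\{0\}$ which is not proportional to any element of $S$. The formula
\[
w(u,\sigma)=(1-|\sigma|)u+\sigma e
\]
defines an odd continuous map $w:\Sigma S\to X_G\setminus\{0\}$. Put $\chi(u)=1-\|u\|_r^r/\|u\|^p$ for $u\neq0$, and $\chi(0)=1$. By Lemma \ref{embed}, $\chi$ is continuous on $X_G$. It is even, and $\chi^{-1}(0)=\Neh$. As $w(\Sigma S)$ is compact, there are $0<t_0<t_1$ such that, on $\Sigma S$,
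\begin{equation}\label{ends}
\chi(t_0w)>0>\chi(t_1w),\qquad\Phi(t_0w)\le1,\qquad\Phi(t_1w)\le1 .
\end{equation}

Take $b'>b$ with $\Phi(tw)\le b'$ on $\Sigma S\times[t_0,t_1]$, and let $\eta:\Phi^{b'}\to\Phi^b$ be given by Proposition \ref{deform}. For $y=(u,\sigma)\in\Sigma S$ and $t\in[t_0,t_1]$ define
\[
\Psi(y,t)=\begin{cases}\eta(tw(y))&\text{if }\sigma\ge0\\-\eta(-tw(y))&\text{if }\sigma\le0.\end{cases}
\]
For $\sigma=0$ both expressions equal $tu$, by \eqref{rays}. So $\Psi$ is continuous, and it is odd in $y$. By \eqref{ends}, we have $\Psi(y,t)=tw(y)$ for $t\in\{t_0,t_1\}$. Proposition \ref{index}$(iii),(iv)$ now shows that the compact set $Y=(\chi\circ\Psi)^{-1}(0)$ satisfies $i(Y)\ge i(S)+1$. Thus $S'=\Psi(Y)$ is a compact symmetric subset of $\Neh$ with $i(S')\ge i(S)+1$.

Let $u'\in S'$ and $\lambda'=\|u'\|^p$. By construction, $\Phi(u')\le b$ or $\Phi(-u')\le b$. In either case \eqref{pert} gives
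\[
c_*\lambda'\le c_*E+C_1E^{q/r}+C_0\big(1+(\lambda')^{q/r}\big).
\]
Since $q<r$, this implies $\lambda'\le CE$. Inserting this bound on the right, we obtain $\lambda'\le E+C_2E^{q/r}$, with $C_2$ independent of $E$ and $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{5main}]
By Lemma \ref{ps}, it suffices to show that the critical values of $\Phi$ are unbounded above. Suppose they are not. Fix $u\in\Neh$ and set
\[
E_1=\max\{E_0,\|u\|^p\},\qquad E_{k+1}=E_k+C_2E_k^{q/r}.
\]
Starting from $S=\{u,-u\}$ and iterating Lemma \ref{step}, we find $i(\Neh^{E_k})\ge k$ for all $k$. Clearly $E_k\to\infty$. By concavity, $E_{k+1}^{1-q/r}\le E_k^{1-q/r}+C_2$, so $E_k^{1-q/r}\le Ck$. By \eqref{cond}, we can pick $\tau$ with $\theta(\mathcal O)<\tau<1-q/r$. Theorem \ref{4main} gives
\[
k\le CE_k^\tau\le Ck^{\tau/(1-q/r)},
\]
which is impossible for large $k$.
\end{proof}

\begin{rem}
When $\theta(\Omega)=\theta(\mathcal O)$, the lower bound in Theorem \ref{4main} shows that no better estimate of the index can extend this argument to $\theta(\mathcal O)+q/r>1$. This is a limit of the method, and says nothing against multiplicity in that range.
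\end{rem}

\section{Semilinear case}\label{sec6}

From now on $N\ge3$, $s=1$, $p=2<r$, and $f(x,t)=h(x)$, where $h\in L^{r/(r-1)}(\Omega)$ is $G$-invariant. Then $q=1$ and $m=2r/(r-2)$. Given ${\bf H}_4$, condition \eqref{cond} reads
\begin{equation}\label{cond2}
\frac{d(x)}{m-n(x)+d(x)}<1-\frac1r=\frac{m+2}{2m}\qquad\text{for all }x\in\mathcal O.
\end{equation}
For the trivial group we have $n=d=N$, and \eqref{cond2} is exactly \eqref{BLrange}. We first identify groups for which it holds up to the critical exponent.

\begin{thm}\label{6full}
Suppose that
\begin{equation}\label{large}
(N-2)\,d(x)\le(N+2)\dim(Gx)
\end{equation}
for all $x$ in an open set $\mathcal O\supset\overline\Omega$. Then, for every $2<r<2^*$, problem \eqref{semi} has infinitely many $G$-invariant solutions, with unbounded energy.
\end{thm}
\begin{proof}
Since $m>N$, ${\bf H}_4$ holds. At points where $d(x)=0$, inequality \eqref{cond2} is trivial. At the other points put $k=N-n(x)+d(x)$, so that $1\le k\le N$. Condition \eqref{large} says that $d(x)/k\le(N+2)/(2N)$. Therefore
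\[
\frac{d(x)}{m-n(x)+d(x)}=\frac{d(x)}k\cdot\frac k{m-N+k}\le\frac{N+2}{2N}\cdot\frac Nm<\frac{m+2}{2m},
\]
and Theorem \ref{5main} applies.
\end{proof}

\begin{cor}
The conclusion of Theorem \ref{6full} holds for all bounded invariant open sets and all invariant $h$ in the following cases:
\begin{itemize}
\item[$(i)$] $G=O(N_1)\times\dots\times O(N_j)$, with $N_1+\dots+N_j=N$ and all $N_l\ge2$ (this includes the Reinhardt domains of $\mathbb C^j$, $j\ge2$);
\item[$(ii)$] $N=4$ and $G=S^1$ acts by scalar multiplication on $\mathbb C^2$;
\item[$(iii)$] $N=8$ and the unit quaternions act by scalar multiplication on $\mathbb H^2$.
\end{itemize}
\end{cor}
\begin{proof}
In case $(i)$, let $I$ be the set of indices $l$ for which the component $x_l\in\R^{N_l}$ of $x$ is not zero. Then $F_x$ is spanned by these components, so
\[
d(x)=\#I\le\sum_{l\in I}(N_l-1)=\dim(Gx).
\]
In cases $(ii)$ and $(iii)$ we have $d(0)=0$. For $x\ne0$, the pair $(d(x),\dim(Gx))$ equals $(3,1)$ and $(5,3)$, respectively, and \eqref{large} holds with equality.
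\end{proof}

A single one-parameter group of rotations is already enough to pass $r_{BL}$.

\begin{thm}\label{6any}
If $\dim G\ge1$ and
\begin{equation}\label{anyG}
(N-2)\,r\,(r-2)<4(r-1),
\end{equation}
then problem \eqref{semi} has infinitely many $G$-invariant solutions, with unbounded energy. Condition \eqref{anyG} holds for all $2<r\le r_{BL}$ and in a right neighborhood of $r_{BL}$.
\end{thm}
\begin{proof}
As $m-2=4/(r-2)$, condition \eqref{anyG} is equivalent to
\begin{equation}\label{anyG2}
\frac{N-2}{m-2}<\frac{m+2}{2m}.
\end{equation}
This implies $m>N$ and $N-2<m/2$. We take $\mathcal O=\R^N$ and check \eqref{cond2}.

If $n(x)=N$, then $F_x$ is the common kernel of the elements of $\g$. A non-zero skew-symmetric operator has rank at least $2$, so $d(x)\le N-2$, and \eqref{cond2} follows from \eqref{anyG2}. If $n(x)\le N-1$, then
\[
\frac{d(x)}{m-n(x)+d(x)}\le\frac{n(x)}m\le\frac{N-1}m<\frac{m+2}{2m}.
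\]
So Theorem \ref{5main} applies. Finally, for $2<r\le r_{BL}$ the left-hand side of \eqref{anyG} is at most $2r<4(r-1)$.
\end{proof}

For solids of revolution, which may well meet their axis, the admissible range is as follows.

\begin{thm}\label{6axial}
If $G=O(N-1)$ acts on the first $N-1$ variables and
\begin{equation}\label{axial}
(N-1)(r-1)(r-2)<r^2,
\end{equation}
then problem \eqref{semi} has infinitely many axially symmetric solutions, with unbounded energy. For $N=3$ this covers $2<r<3+\sqrt5$, and in particular the equation $-\Delta u=u^3+h(x)$.
\end{thm}
\begin{proof}
Condition \eqref{axial} is equivalent to $m^2>(N-1)(m+2)$, that is, to
\[
m-N+1>\frac{2m}{m+2}.
\]
Since $m>2$, it implies $m>N$, and we take $\mathcal O=\R^N$. On the axis we have $n=N$ and $d=1$, so \eqref{cond2} is the inequality just displayed. Off the axis we have $n=d=2$, and \eqref{cond2} reduces to $m>2$. We conclude by Theorem \ref{5main}.
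\end{proof}

\begin{rem}
Condition \eqref{axial} holds for all $2<r\le2+4/(N-1)$. So the part of the interval $[r_{BL},2^*)$ not covered by Theorem \ref{6axial} has relative length less than $2/(N-1)$.

If $\Omega$ meets the axis and $r<2^*$, Theorem \ref{4main} gives
\[
\lim_{E\to\infty}\frac{\log i(\Neh^E)}{\log E}=\max\Big\{\frac2m,\ \frac1{m-N+1}\Big\}.
\]
The first value is the one of a planar problem. The second comes from functions concentrated along the axis, and is the larger one precisely when $r>r_{BL}$. Thus, in the range not covered by \cite{BL}, the axially symmetric problem does not behave like a two-dimensional one.
\end{rem}

\end{document}
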